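\documentclass[twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cO}{{\mathcal O}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\proj}{\mathbb P}
\newcommand{\ra}{\rightarrow}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Supp}{Supp}

\begin{document}

\title[Adjunction via vanishing]{Vanishing theorems and Adjunction Theory of quasi-polarized pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a complex projective $n$-fold with terminal $\Q$-factorial singularities and let $L$ be a nef and big line bundle on it. We give a short proof of Andreatta's theorems on the positivity of $K_X+rL$, for $r\geq n-2$, on the zero-reduction and the first-reduction of $(X,L)$. The extremal rays involved are described directly from Kawamata--Viehweg vanishing, by counting roots of Hilbert polynomials and restricting to one smooth surface. The classification of polarized varieties, the relative spannedness theorem and the induction on the dimension are no longer needed. For $r=n-2$ we also find two non-Gorenstein cases which have to be added to the original list.
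\end{abstract}

\maketitle

\section{Introduction}

A {\bf quasi-polarized pair} $(X,L)$ consists of a normal complex projective variety $X$, of dimension $n$, and a nef and big line bundle $L$. Adjunction Theory predicts that, after a simple birational modification, $K_X+rL$ is nef for $r$ close to $n$, with a short list of exceptions. For ample $L$ this is the subject of the book \cite{BS}.

T. Fujita saw in \cite{Fu89} that the nef and big case can be reached through the Minimal Model Program (MMP). After \cite{BCHM}, A. H\"oring carried this out for $r=n-1$ in \cite{Ho}. M. Andreatta then introduced in \cite{An13} the zero-reduction and the first-reduction of a terminal $\Q$-factorial pair. His main results describe $K_X+rL$ on the former for $r\geq n-1$ and on the latter for $r=n-2$ (Theorems 5.1 and 5.7 of that paper).

The substance of these theorems is the description of the extremal rays on which $L$ is positive and $K_X+(n-2)L$ is negative. In \cite{An13} it is assembled from four sources: the theorem on fibers of \cite{An95}; the classification results in sections 7.2 and 7.3 of \cite{BS}, which rely on the classification of varieties of $\Delta$-genus zero; the relative spannedness theorem of \cite{AW}; and an induction on the dimension, based on a lemma of M. Mella on smooth divisors in terminal varieties (\cite{Me}). The later papers \cite{AT} and \cite{Liu} draw on the same sources. The recent characterization of $\proj^n$ in \cite{FJLR}, obtained by bend-and-break, covers the rays on which $K_X+nL$ is negative.

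In this paper we prove both theorems (Theorems \ref{teo1} and \ref{teo2}) without any of these results. We replace them with three short lemmas, which serve for birational and fiber type contractions alike. The first uses Hilbert polynomials to show that the fibers are large. The second shows, by a count of degrees, that $L$ is spanned along them. The third lifts sections of Weil divisors from a smooth surface $S\subset X$ in a single step. The classification then takes place on $S$: the integrality of $K_S^2$ produces the Veronese cone, and a $(-1)$-curve produces the contraction to a smooth point. The argument shows at the same time that this contraction is a weighted blow-up, a theorem of Andreatta and L. Tasin (\cite{AT}). We use \cite{BCHM} only once, for the existence of a zero-reduction.

Two points in \cite{An13} need an adjustment. The zero-reduction has to be understood as in the proof of Theorem 5.1 there (Remark \ref{convention}). Moreover the list of exceptions for $r=n-2$ is complete when the first-reduction is Gorenstein, but not in general. We prove the corrected statement, and show by examples that the two additional cases occur (Remark \ref{missing}).

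Several of the devices below have a history. Counting roots of Hilbert polynomials goes back to \cite{KO}; it is applied to fibers of contractions in \cite{Fu87} and \cite{An95}, and combined with non-klt loci in \cite{AW} and \cite{Fn}. The vanishing for $\omega_X$ is used to bound the canonical degree of contracted curves in \cite{Mo88}. Lemma \ref{free} is an easy part of Fujita's theory of the $\Delta$-genus (\cite{Fu90}). Generators of a graded ring are lifted from a divisor in \cite{Mo75} and, for weighted blow-ups, in \cite{AT}. Our contribution is to apply these devices to Weil divisors rather than only to multiples of $L$, and to observe that they then suffice for the whole proof.

\section{Notation and Preliminaries}

We work over $\C$, with the terminology of \cite{KM}. Divisors are Weil divisors with integer coefficients, unless they are called $\Q$-divisors. An {\bf extremal ray} is always $K_X$-negative. We denote by
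$$V_n=(\proj(1,1,1,2,\dots,2),\cO(2))$$
the $n$-dimensional generalized cone over $V_2=(\proj^2,\cO(2))$.

A terminal variety is smooth in codimension two, and a general fiber of a morphism with connected fibers from it is terminal. Besides classical facts on surfaces and linear systems, we use the following general theorems.

\smallskip
(V) {\bf Vanishing} (\cite{KMM}, Theorem 1-2-5 and Remark 1-2-6). Let $(X,\Delta)$ be klt and $f:X\ra Z$ be projective, with $Z$ affine. If $B$ is a $\Q$-Cartier divisor and $B-K_X-\Delta$ is $f$-nef and $f$-big, then $H^i(X,B)=0$ for $i>0$. In particular this applies to $B=K_X+\lceil M\rceil$, when $X$ is smooth and $M$ is an $f$-nef and $f$-big $\Q$-divisor whose fractional part has simple normal crossing support.

\smallskip
(C) {\bf Cone and contraction} (\cite{KM}, Theorem 3.7 and section 3.7). Let $X$ be projective, terminal and $\Q$-factorial. If $M$ is nef and $K_X+M$ is not, then $K_X+M$ is negative on an extremal ray. Each extremal ray $R$ has a contraction $f:X\ra Z$, and a line bundle of degree zero on $R$ is a pull-back from $Z$. If $f$ is birational and contracts a prime divisor $E$, then $E$ is the whole exceptional locus and $E\cdot R<0$. Divisorial contractions and flips produce terminal $\Q$-factorial varieties.

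\smallskip
(M) {\bf MMP with scaling} (\cite{BCHM}, Corollary 1.4.2). If $(X,\Delta)$ is projective, $\Q$-factorial and klt, and $\Delta$ is big, then a $(K_X+\Delta)$-MMP with scaling of an ample divisor exists and terminates.

\begin{remark}\label{pseff}
Let $X\dashrightarrow X^+$ be the divisorial contraction or the flip of $R$, and let $D\cdot R<0$. Then $D$ is pseudo-effective if and only if its transform $D^+$ is. Indeed, by the negativity lemma (\cite{KM}, Lemma 3.39), on a common resolution the pull-back of $D$ is that of $D^+$ plus an effective $\Q$-divisor exceptional over $X^+$.
\end{remark}

\section{Extremal rays and Adjunction Theory}

\subsection{Three lemmas on local contractions}
In this subsection $X$ is a terminal variety of dimension $n$ and $f:X\ra Z$ is a projective morphism onto an affine variety, possibly a point, with $f_*\cO_X=\cO_Z$. We assume that $L$ is an $f$-ample line bundle and that
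$$K_X+\tau L\equiv_f 0$$
for a rational number $\tau>0$. We fix a point $z\in Z$ whose fiber has positive dimension, and call $F$ this fiber with its reduced structure.

Since $F$ is connected, it is covered by curves. Therefore
\begin{equation}\label{contains}
\text{an effective $\Q$-Cartier divisor $D$, with $-D$ $f$-ample, contains $F$.}
\end{equation}

\begin{definition}
A nonempty reduced closed subscheme $W\subset F$ is {\bf good} if, for every integer $t>-\tau$, the restriction $H^0(X,tL)\ra H^0(W,tL)$ is surjective and $H^i(W,tL)=0$ for $i>0$.
\end{definition}

The image of this restriction consists of the constants if $t=0$, and it is zero if $t<0$, by (\ref{contains}). So a good $W$ satisfies
\begin{equation}\label{roots}
\chi(\cO_W)=1,\qquad \chi(W,tL)=0\ \text{ for all integers $t$ with } -\tau<t<0 .
\end{equation}

\begin{lemma}\label{large}
There exists a good $W\subset F$, and $\dim W\geq\tau-1$. If $f$ is birational and $\tau>n-2$, there exists a good $W$ with $\dim W\geq \tau$.
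\end{lemma}

\begin{proof}
The first inequality follows by counting the roots in (\ref{roots}). If $Z$ is a point, then $W=X$ is good by (V).

Otherwise let $\pi:Y\ra X$ be a log resolution of $X$ and of the ideal $\mathfrak m_z\cO_X$. Write $\mathfrak m_z\cO_Y=\cO_Y(-N)$ and $K_Y=\pi^*K_X+A$; then $-N$ is spanned and $A$ is an effective exceptional $\Q$-divisor. Let $c>0$ be the largest number such that all coefficients of $A-cN$ are at least $-1$. Let $W\subset F$ be the image of the union of the components with coefficient $-1$. For a $\Q$-Cartier divisor $B$ on $X$ set
$$\cI(B):=\pi_*\cO_Y(\lceil \pi^*B+A-cN\rceil)=\pi_*\cO_Y(K_Y+\lceil \pi^*(B-K_X)-cN\rceil).$$
A rational section of $\cO_X(B)$, with divisor $D$, belongs locally to $\cI(B)$ exactly when all coefficients of $\pi^*D+A-cN$ exceed $-1$. This means that $D\geq0$ and $W\subset\Supp D$. Hence $\cO_W(B):=\cO_X(B)/\cI(B)$ is a coherent sheaf on $W$, and it is the usual restriction of $\cO_X(B)$ wherever $B$ is Cartier.

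Suppose that $B-K_X$ is $f$-nef and $f$-big. Then $\cO_X(B)$ has no higher cohomology, by (V). Neither has $\cI(B)$, by (V) on $Y$, applied over $Z$ and locally over $X$. Thus $\cO_W(B)$ has no higher cohomology and all its sections lift to $X$. Taking $B=tL$ we see that $W$ is good.

Now let $f$ be birational and $\tau>n-2$. Then $\dim W\geq n-2$, so $W$ meets the smooth locus of $X$ and $\cO_W(K_X)\neq0$. Every divisor is $f$-big, so we may take $B=K_X+tL$ for any integer $t$ with $0\leq t<\tau$. By (\ref{contains}) all sections of $B$ lie in $\cI(B)$. Therefore $\chi(\cO_W(K_X)\otimes L^t)=0$ for these $\lceil\tau\rceil$ values of $t$. This is a nonzero polynomial of degree at most $\dim W$, so $\dim W\geq\tau$.
\end{proof}

\begin{lemma}\label{free}
Assume that $F$ is good and irreducible, of dimension $m<\tau+1$, and put $d=L^m\cdot F$. Then $H^0(X,L)$ spans $L$ along $F$. If $d=1$ then $(F,L)=(\proj^m,\cO(1))$, and if $d=2$ then $L$ embeds $F$ as a quadric in $\proj^{m+1}$. If $m<\tau$, then $d=1$.
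\end{lemma}

\begin{proof}
The leading coefficient and (\ref{roots}) determine the Hilbert polynomial:
$$\chi(F,tL)=\frac{1}{m!}\,(dt+m)(t+1)\cdots(t+m-1).$$
If $m<\tau$ then $-m$ is also a root, so $d=1$. In any case $h^0(F,L)=m+d$.

Let $\Gamma\subset F\times\proj^{m+d-1}$ be the graph of the rational map given by $|L_{|F}|$, that is, the blow-up of the base ideal. On $\Gamma$ we have $L=M+G$, where $M$ is the pull-back of $\cO(1)$ and $G$ is the effective Cartier divisor defined by the base ideal. The image $F'\subset\proj^{m+d-1}$ is nondegenerate; let $k\leq m$ be its dimension. Since $L$ and $M$ are nef, and $L$ is ample on the fibers of $\Gamma\ra F'$, we get
$$d=L^m\geq L^{m-1}M\geq\dots\geq L^{m-k}M^k\geq\deg F'\geq m+d-k\geq d .$$
So $k=m$ and equality holds throughout. In particular $G\cdot L^iM^{m-1-i}=0$ for all $i$. As $L+M$ is ample, $G=0$.

Hence $L_{|F}$ is spanned, and its sections lift to $X$ because $F$ is good. The morphism $F\ra F'$ is finite, and it is birational because $\deg F'=d$. If $d\leq2$, then $F'$ is $\proj^m$ or an irreducible quadric; these are normal, so $F\cong F'$.
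\end{proof}

Suppose now that $n\geq2$ and that $L$ is spanned. Let $x_3,\dots,x_n$ be general elements of a finite dimensional space of sections which spans $L$. As $X$ is smooth in codimension two, their zero scheme is a smooth surface $S$, contained in the smooth locus of $X$, and
$$K_S\equiv_f (n-2-\tau)L_{|S}.$$

\begin{lemma}\label{lift}
In this situation assume that $\tau>n-2$. For every $f$-nef $\Q$-Cartier divisor $B$, restriction gives an isomorphism
$$H^0(X,B)\Big/\sum_{i=3}^n x_i\,H^0(X,B-L)\ \cong\ H^0(S,B_{|S}).$$
\end{lemma}

\begin{proof}
Tensor the Koszul resolution of $\cO_S$ with $\cO_X(B)$. It remains exact: along $S$ because $B$ is Cartier there, and elsewhere because some $x_i$ is a unit. We get a resolution of $\cO_S(B)$ by sums of the sheaves $\cO_X(B-jL)$, with $0\leq j\leq n-2$. They have no higher cohomology, since $B-jL-K_X\equiv_f B+(\tau-j)L$ is $f$-ample. So the complex of global sections is exact.
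\end{proof}

\subsection{Mori fiber spaces}

\begin{proposition}\label{fano}
Let $X$ be a terminal projective variety of dimension $n\geq2$ and $L$ an ample line bundle with $-K_X\equiv\tau L$, where $\tau>n-1$. Then $(X,L)$ is $(\proj^n,\cO(1))$, a quadric $(Q^n,\cO(1))$ or $V_n$, and $\tau$ is respectively $n+1$, $n$ or $n-\frac12$.
\end{proposition}

\begin{proof}
By Lemma \ref{free}, with $Z$ a point, $L$ is spanned and we may assume that $d=L^n\geq3$. The surface $S$ is connected, by Lemma \ref{lift} with $B=0$, and it is del Pezzo. A smooth curve in $|L_{|S}|$ has $2g-2=(n-1-\tau)d<0$. Hence $\tau=n-1+2/d$, so that $-K_S\equiv(1+2/d)L_{|S}$ and
$$K_S^2=d+4+\frac4d .$$
This is an integer, so $d=4$ and $K_S^2=9$. Thus $(S,L_{|S})=(\proj^2,\cO(2))$.

The divisor $H=K_X+nL\equiv\frac12L$ restricts to $\cO(1)$ on $S$. By Lemma \ref{lift} the numerically trivial divisor $2H-L$ has a nonzero section, so $L\sim2H$. We can thus regard $x_3,\dots,x_n$ as elements of degree $2$ of the ring $\bigoplus_{k\geq0}H^0(X,kH)$. By Lemma \ref{lift}, with $B=kH$, the quotient by these elements is the coordinate ring of $\proj^2$. So our ring, which has dimension $n+1$, is generated by $n+1$ elements of degrees $1,1,1,2,\dots,2$. It is therefore the polynomial ring in them, and $(X,L)=V_n$.
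\end{proof}

From now on $X$ is projective, terminal and $\Q$-factorial, of dimension $n\geq2$, and $L$ is a line bundle. For an extremal ray $R$ with $L\cdot R>0$ we define $\tau(R)$ by $(K_X+\tau(R)L)\cdot R=0$. The three lemmas apply to the contraction $f:X\ra Z$ of $R$ over an affine neighborhood of a point $z$, which we shrink when needed. In particular Lemma \ref{large} gives
\begin{equation}\label{bound}
\tau(R)\leq n+1 .
\end{equation}
We call $f$ a {\bf scroll} if it is a projective bundle and $L$ restricts to $\cO(1)$ on the fibers.

\begin{proposition}\label{fiber}
Let $R$ be an extremal ray with $L\cdot R>0$, whose contraction $f:X\ra Z$ is of fiber type, and put $\tau=\tau(R)$.

A) If $\tau>n-1$, one of the following holds:
\begin{itemize}
\item[(A1)] $(X,L)=(\proj^n,\cO(1))$ and $\tau=n+1$;
\item[(A2)] $(X,L)=(Q^n,\cO(1))$ is a quadric and $\tau=n$;
\item[(A3)] $(X,L)=V_n$ and $\tau=n-\frac12$;
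\item[(A4)] $f$ is a scroll over a smooth curve and $\tau=n$.
\end{itemize}

B) If $n\geq3$ and $n-2<\tau\leq n-1$, one of the following holds:
\begin{itemize}
\item[(B1)] $(X,L)$ is del Pezzo: $L$ is ample and $-K_X\sim_\Q(n-1)L$;
\item[(B2)] $(X,L)$ is $(\proj^4,\cO(2))$, $(\proj^3,\cO(3))$ or $(Q^3,\cO(2))$;
\item[(B3)] $Z$ is a smooth curve and $L$ embeds every fiber as a quadric in $\proj^n$;
\item[(B4)] $f$ is a scroll over a normal surface;
\item[(B5)] $Z$ is a smooth curve and the general fiber, polarized by $L$, is $V_{n-1}$;
\item[(B6)] $X$ has Picard number one, $K_X$ is not Cartier, and $-K_X\sim_\Q\tau L$ with $n-2<\tau<n-1$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $m$ be the dimension of a general fiber. Lemma \ref{large} gives $m\geq\tau-1>n-3$, so $\dim Z\leq2$.

\smallskip
{\it Case 1: $Z$ is a point.} By (C), $\Pic X$ is generated by an ample line bundle $H$, and $-K_X\sim_\Q\tau L$. If $\tau>n-1$ we apply Proposition \ref{fano}. If not, we are in (B1) or (B6), unless $-K_X\sim pH$ and $L\sim qH$ for integers $p,q$ with
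$$q(n-2)<p<q(n-1).$$
Then $q\geq2$ and $p>2n-4\geq n-1$. By Proposition \ref{fano} for $(X,H)$, either $X=\proj^n$ and $p=n+1$, or $X=Q^n$ and $p=n$. The inequalities leave only the three pairs in (B2).

\smallskip
In the remaining cases $\dim Z>0$. A prime divisor contained in a fiber misses the general fiber. So it has degree zero on $R$, and by (C) a multiple of it is the pull-back of an effective divisor. It follows that $Z$ is a curve and that the divisor is the whole reduced fiber. In particular all fibers of $f$ have pure dimension $m$.

\smallskip
{\it Case 2: $\dim Z>0$ and $\tau>m$.} The general fiber is $(\proj^m,\cO(1))$, by Lemma \ref{free} applied to its map to a point; so $\tau=m+1$. We work near an arbitrary $z\in Z$, with reduced fiber $F$.

We first check that $F$ is irreducible, by a counting argument from \cite{Fu87}. For $k\gg0$, take $m$ general sections of $kL$; they cut $k^m(L^m\cdot F)$ distinct points on $F$. After shrinking $Z$ their zero locus is finite over $Z$, and all its components dominate $Z$, having dimension at least $n-m$. It has at most $k^m$ points over a general point of $Z$. As $Z$ is normal, the same bound holds over $z$. Thus $L^m\cdot F=1$ and $F$ is irreducible.

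The good subscheme of Lemma \ref{large} has dimension at least $\tau-1=m$, so it is $F$. By Lemma \ref{free}, $(F,L)=(\proj^m,\cO(1))$ and $m+1$ sections span $L$ near $F$. After shrinking $Z$ they define a finite morphism $X\ra Z\times\proj^m$, which is an isomorphism on general fibers. The target is normal, so it is an isomorphism. This gives (A4) and (B4).

\smallskip
{\it Case 3: $\dim Z>0$ and $\tau\leq m$.} Then $m=n-1$, $Z$ is a smooth curve and we are in part B). By Proposition \ref{fano} the general fiber is $V_{n-1}$, which is (B5), or a quadric. In the second case $\tau=n-1$. Every reduced fiber $F$ is a prime divisor with $F\equiv_f0$, so it is good, by (V) for $tL$ and $tL-F$. By Lemma \ref{free}, $L$ is $f$-spanned. Moreover $R^if_*\cO_X((1-i)L)=0$ for all $i>0$, by (V) if $i\leq n-1$ and by the dimension of the fibers if $i\geq n$. So $\cO_X$ is $1$-regular, and by the Castelnuovo--Mumford lemma (\cite{Laz}, Example 1.8.24) the algebra $\bigoplus_{k\geq 0} f_*\cO_X(kL)$ is generated in degree one. Hence $X$ embeds in the $\proj^n$-bundle $\proj(f_*L)$ as a divisor of relative degree two. This is (B3).
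\end{proof}

\subsection{Birational contractions}

\begin{proposition}\label{birational}
Let $R$ be an extremal ray with $L\cdot R>0$ and $\tau=\tau(R)>n-2$, whose contraction $f:X\ra Z$ is birational. Then $f$ contracts a prime divisor $E$ to a smooth point $z$. In particular $L_Z:=f_*L$ is a Cartier divisor. There is an integer $b\geq1$ such that
$$\tau=n-2+\frac1b\leq n-1,\qquad f^*L_Z=L+bE,$$
and $f$ is a weighted blow-up of $z$ with weights $(1,1,b,\dots,b)$.
\end{proposition}

\begin{proof}
By Lemma \ref{large} a nontrivial fiber $F$ contains a good $W$ of dimension $n-1$. So $W=F=E$ is the exceptional divisor. By Lemma \ref{free} we may assume that $Z$ is affine and $L$ is spanned.

Take $x_3,\dots,x_n$ and $S$ as in Lemma \ref{lift}. By Bertini's theorem $C=E_{|S}$ is an irreducible and reduced curve; put $b=L\cdot C$. On $S$ we have $C^2=E\cdot C<0$ and $K_S\cdot C=(n-2-\tau)b<0$. So $C$ is a $(-1)$-curve, $\tau=n-2+1/b$ and $L+bE\equiv_f0$. By Castelnuovo's theorem $S\ra S':=\Spec H^0(S,\cO_S)$ is the blow-up of a smooth point, whose ideal we call $\mathfrak n$.

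The line bundle $(L+bE)_{|S}$ is a pull-back from $S'$, so it has a section with no zeros on $C$. Lift it to $X$ by Lemma \ref{lift}. The divisor of the lifted section does not contain $E$ and has degree zero on all curves in $E$, so it is disjoint from $E$. After shrinking $Z$ we thus have $L\sim-bE$.

Put $I_k=H^0(X,-kE)$, so that $I_k=\cO(Z)$ for $k\leq0$ and $I_1=\mathfrak m_z$. The $x_i$ are now functions in $I_b$, and Lemma \ref{lift} with $B=-kE$ reads
$$I_k\big/(x_3,\dots,x_n)I_{k-b}\ \cong\ H^0(S,-kC)=\mathfrak n^k\qquad(k\geq0).$$
Shrinking $Z$ again, choose $x_1,x_2\in I_1$ which restrict to generators of $\mathfrak n$. Then
$$I_k=(x_1,x_2)^k+(x_3,\dots,x_n)I_{k-b}\qquad (k\geq1).$$
For $k=1$ this says that $\mathfrak m_z=(x_1,\dots,x_n)$, so $z$ is a smooth point. In general it says that $I_k$ is generated by the monomials in $x_1,\dots,x_n$ of weight at least $k$, for the weights $(1,1,b,\dots,b)$. Since $-E$ is $f$-ample, $X=\Proj\bigoplus_{k\geq0}I_k$ is the weighted blow-up.
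\end{proof}

\section{Minimal Model Program and zero-reduction}

Let $(X,L)$ be a quasi-polarized pair, with $X$ terminal and $\Q$-factorial. If $L\cdot R=0$ for an extremal ray $R$, then $L$ descends along the contraction of $R$; this contraction is birational, because $L$ is big. The divisorial contraction or the flip of $R$ therefore gives a new terminal $\Q$-factorial quasi-polarized pair. It is {\bf birationally equivalent} to $(X,L)$: the two line bundles agree on a common resolution. We call this operation an {\bf $L$-trivial step}.

\begin{definition}\label{zero}
A {\bf zero-reduction} of $(X,L)$ is a pair $(X',L')$, obtained from $(X,L)$ by finitely many $L$-trivial steps, such that $L'$ is positive on every extremal ray of $X'$.
\end{definition}

The construction is the one of \cite{Fu89}, \cite{Ho} and \cite{An13}; here it needs only the bound (\ref{bound}).

\begin{proposition}\label{exists}
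There is an effective $\Q$-divisor $\Delta\sim_\Q(n+1)L$ with $(X,\Delta)$ klt, and every $(K_X+\Delta)$-MMP with scaling ends with a zero-reduction.
\end{proposition}

\begin{proof}
There is an effective $\Q$-divisor $G$ such that $(n+1)L-\varepsilon G$ is ample for all small rational $\varepsilon>0$ (\cite{KM}, Proposition 2.61). Take for $\Delta$ the sum of $\varepsilon G$ and a general effective $\Q$-divisor in this ample class.

Since $L$ is nef, a ray on which $K_X+(n+1)L$ is negative is $K_X$-negative, and by (\ref{bound}) it has $L\cdot R=0$. So the first step is $L$-trivial, and it preserves the relation $\Delta\sim_\Q(n+1)L$. The same then holds for all steps, and no contraction of fiber type occurs. By (M) the program ends with $K_{X'}+(n+1)L'$ nef. This forces $L'$ to be positive on all extremal rays.
\end{proof}

\begin{remark}\label{convention}
Definition 4.4 of \cite{An13} runs the program with $(n-1)L$, whereas the proof of Theorem 5.1 there runs it with $(n+1)L$, as we do. If the former program ends with $K_{X'}+(n-1)L'$ nef, its result satisfies Definition \ref{zero}, because its steps are $L$-trivial by Proposition \ref{birational}. Otherwise it may stop too early for parts 1) and 2) of Theorem \ref{teo1}. For example, if $X$ is the blow-up of $\proj^2$ at a point and $L$ is the pull-back of $\cO(1)$, it may stop at once with the ruling of $X$, although $K_X+3L$ is not nef.

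Part 3) of Theorem \ref{teo1} and Theorem \ref{teo2} hold under either convention. Indeed, for $r=n-1$ or $n-2$, each birational step of a $(K_X+rL)$-MMP is $L$-trivial or as in Proposition \ref{birational}, and Proposition \ref{fiber} applies to a final Mori fiber space.
\end{remark}

\section{Adjunction theory via vanishing}

\subsection{The adjoint divisors on the zero-reduction}
The following is Theorem 5.1 of \cite{An13}; its last part goes back to \cite{Ho}.

\begin{theorem}\label{teo1}
Let $(X,L)$ be a quasi-polarized pair of dimension $n\geq2$, with $X$ terminal and $\Q$-factorial, and let $(X',L')$ be any zero-reduction.

1) $K_X+(n+1)L$ is pseudo-effective and $K_{X'}+(n+1)L'$ is nef.

2) $K_X+nL$ fails to be pseudo-effective exactly when $(X',L')=(\proj^n,\cO(1))$. In all other cases $K_{X'}+nL'$ is nef.

3) $K_X+(n-1)L$ fails to be pseudo-effective exactly when $(X',L')$ is one of the pairs (A1)--(A4). In all other cases $K_{X'}+(n-1)L'$ is nef.
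\end{theorem}

\begin{proof}
Let $r\in\{n+1,n,n-1\}$. By Remark \ref{pseff}, $K_X+rL$ is pseudo-effective if and only if $K_{X'}+rL'$ is; in particular this is so when the latter is nef.

If $K_{X'}+rL'$ is not nef, it is negative on an extremal ray $R$. By definition $L'\cdot R>0$, and $\tau(R)>r\geq n-1$. By Proposition \ref{birational} the ray is of fiber type, so it appears in Proposition \ref{fiber} A). The values of $\tau$ listed there leave no case for $r=n+1$, and only (A1) for $r=n$.

Conversely, for the pairs named in 2) and 3), $K_{X'}+rL'$ is negative on a family of curves which covers $X'$. So it is not pseudo-effective.
\end{proof}

\subsection{The adjoint divisor on the first-reduction}
Assume now that $n\geq3$, so that $r=n-2$ is positive.

\begin{lemma}\label{step}
Let $(X,L)$ be a terminal $\Q$-factorial quasi-polarized pair with $K_X+(n+1)L$ nef. Let $R$ be an extremal ray with $(K_X+(n-2)L)\cdot R<0$. Then $L\cdot R>0$. If the contraction $f:X\ra Z$ of $R$ is birational, then it is as in Proposition \ref{birational}, the pair $(Z,L_Z)$ is quasi-polarized and $K_Z+(n+1)L_Z$ is nef.
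\end{lemma}

\begin{proof}
The two assumptions give $3L\cdot R>0$ and $\tau(R)>n-2$. Suppose that $f$ is birational and let $D$ be a nef divisor on $X$. Then $f^*f_*D=D+aE$ with $a\geq0$, because $E\cdot R<0$. Since $f(E)$ is a point, every curve in $Z$ is the image of a curve not contained in $E$. So $f_*D$ is nef. Apply this to $L$ and to $K_X+(n+1)L$. Finally $L_Z$ is big, since $f^*L_Z=L+bE$.
\end{proof}

\begin{definition}
Start from a zero-reduction of $(X,L)$ and perform the birational contractions of Lemma \ref{step} one after another. A {\bf first-reduction} is a pair $(X'',L'')$ obtained in this way, such that $K_{X''}+(n-2)L''$ is either nef or negative on an extremal ray of fiber type.
\end{definition}

The lemma applies at the first step by Theorem \ref{teo1} 1), and at the later ones by its own conclusion. The Picard number drops at each step, so a first-reduction exists. The lemma also shows that every $(K_{X'}+(n-2)L')$-MMP is of this form, so the definition includes the one in \cite{An13}.

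\begin{theorem}\label{teo2}
Let $(X,L)$ be a quasi-polarized pair of dimension $n\geq3$, with $X$ terminal and $\Q$-factorial, and let $(X'',L'')$ be any first-reduction.

1) $K_X+(n-2)L$ fails to be pseudo-effective exactly when $(X'',L'')$ is one of the pairs (A1)--(A4) or (B1)--(B6).

2) In all other cases $K_{X''}+(n-2)L''$ is nef.
\end{theorem}

\begin{proof}
By Remark \ref{pseff} we can test pseudo-effectivity on $X''$. If $K_{X''}+(n-2)L''$ is not nef, there is a ray $R$ of fiber type with $L''\cdot R>0$ and $\tau(R)>n-2$, and Proposition \ref{fiber} applies. For each pair in the two lists, $K_{X''}+(n-2)L''$ is negative on a covering family of curves, so it is not pseudo-effective.
\end{proof}

\begin{remark}\label{missing}
The list in Theorem 5.7 of \cite{An13} is ours without (B6), and with (B5) only for $n=3$. If $K_{X''}$ is Cartier the two lists agree, since the canonical sheaf $\cO(1-2m)$ of $V_m$ is not invertible for $m\geq3$. In general both additions are necessary.

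i) Let $X=\proj(1,1,1,1,1,2)$ and $L=\cO(2)$. Here $n=5$ and $K_X+3L=\cO(-1)$. The only ray has $\tau=\frac72$, whereas the fivefolds of Picard number one in the shorter list have $\tau\in\{6,5,\frac92,4\}$.

ii) Let $X=\proj(1,1,1,2)\times\proj^1$ and $L=\cO(2,1)$. Here $n=4$ and $K_X+2L=\cO(-1,0)$. The two rays have $\tau=\frac52$ and $\tau=2$, whereas each fourfold of Picard number two in the shorter list has a ray with $\tau\in\{3,4\}$.

Both varieties are terminal and $\Q$-factorial and have no birational extremal ray. So both pairs are their own first-reductions.
\end{remark}

\section{An application}

The sectional genus of a quasi-polarized pair is given by $2g(X,L)-2=(K_X+(n-1)L)\cdot L^{n-1}$. Fujita conjectured in \cite{Fu89} that it is nonnegative, and this was proved in \cite{Ho}. The usual deduction now gives a proof which depends on no classification of polarized varieties.

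\begin{corollary}
Let $(X,L)$ be a quasi-polarized pair of dimension $n\geq2$. Then $g(X,L)\geq0$. Equality holds exactly when $(X,L)$ is birationally equivalent to (A1), (A2), (A3) or a scroll over $\proj^1$.
\end{corollary}

\begin{proof}
By the projection formula, birationally equivalent normal pairs have the same sectional genus. So we may pass to a resolution and then to a zero-reduction $(X',L')$. If $K_{X'}+(n-1)L'$ is nef, then $g\geq1$. Otherwise Theorem \ref{teo1} applies: $g=0$ in the cases (A1)--(A3), and $g$ is the genus of the base curve in the case (A4).
\end{proof}

\end{document}
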